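# Fault-tolerant quantum computation with 4 dB GKP states and postselected multimode measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squeezing level that Gottesman–Kitaev–Preskill (GKP) states need for fault-tolerant quantum computation (FTQC) limits continuous-variable architectures. Under Gaussian displacement noise, postselection and analog error correction have lowered numerical estimates of this level to 9.8 dB and later to 7.8 dB. We prove that single-mode GKP qunaught states of 3.98 dB suffice, with passive linear optics, homodyne detection and feedforward. A postselected six-mode measurement maps resource-state preparation exactly onto a high-temperature Ising model, and encoded fusions then make the computation scalable. If the source can instead emit multimode GKP states of a fixed size, any level above 1.33 dB suffices. This is the hashing bound of the Gaussian channel itself.

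## I. INTRODUCTION

The GKP code [1] digitizes the errors of an optical mode and reduces Clifford gates to Gaussian operations. The quality of a GKP state is expressed by its squeezing level $-10\log_{10}2\sigma^2$, where $\sigma^2$ is the variance of each peak. Good states are hard to generate, so it is important to know how little squeezing FTQC requires.

Menicucci showed that 20.5 dB is enough [2]. Fukui, Tomita, Okamoto and Fujii combined analog decoding with a postselected homodyne measurement and obtained 9.8 dB [3]. Refinements gave about 8 dB [4] and 7.8 dB [5], which is the lowest published value we know for GKP states with Gaussian operations. Architectures without postselection in the cluster construction need close to 10 dB [6,7]. A value of 3.8 dB has been reported when single photons and a cross-Kerr interaction are added [8]. Apart from Ref. [2], these thresholds come from simulation.

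In this work we prove the following results in the Gaussian displacement model used for these estimates. By FTQC we mean that any circuit of size $s$ can be simulated to accuracy $\eta$ with an expected $s\,\mathrm{polylog}(s/\eta)$ source states.

**Theorem 1.** *Single-mode qunaught states with $\sigma^2\le 1/5$ (3.98 dB) allow FTQC with passive linear optics, homodyne detection and feedforward.*

**Theorem 2.** *If the source can emit any fixed state of finitely many GKP qudits, with independent shifts of variance $\sigma^2$ on every mode, then FTQC is possible for every $\sigma^2<1/e$ (1.33 dB).*

The method has two parts. The first prepares arbitrary finite states with small independent errors. It avoids CZ gates, which add variances, and measures six modes jointly in a balanced way. The second joins these states by encoded fusions whose failures can be disconnected.

Several ingredients are known. The postselected measurement is from Ref. [3], and preparing encoded states under heavy postselection goes back to Knill [9]. Our network has the geometry of the six-ring fusion network [10]. Passive measurements on GKP Bell pairs appear in Refs. [6,11], and the link between full postselection and clean Ising models in Ref. [12]. Redundant ports for probabilistic links appear in Refs. [13,14]. What we add is the six-mode measurement with its exact error law, and a proof leading from it to universal FTQC.

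Section II introduces the model and the measurement. Section III constructs the resource states, and Sec. IV derives the thresholds. Section V contains a discussion and conclusion.

## II. POSTSELECTED MEASUREMENT OF GKP QUBITS

### A. The GKP qubit and the error model

We set $[q,p]=i$, $Q=q/\sqrt\pi$ and $P=p/\sqrt\pi$. On an ideal GKP qubit, $Q$ and $P$ are integers, with $Z=(-1)^Q$ and $X=(-1)^P$.

The source emits the qunaught state, a grid state of period $\sqrt{2\pi}$ in both quadratures. It is displaced by unknown independent Gaussian shifts of variance $\sigma^2$ in $q$ and $p$. Beam splitters, phase shifters, detectors, vacuum inputs, switches and storage are ideal. Intentional displacements can be absorbed into the homodyne records.

A 50:50 beam splitter turns two qunaught states into the GKP Bell pair $|00\rangle+|11\rangle$ [15]. The shifts remain independent with variance $\sigma^2$. Since noise can be added on purpose, we fix $\sigma^2=1/5$ until Sec. IV C and write

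$$t=e^{-\pi/8\sigma^2},\qquad t^2=0.019703.$$

A flip of probability $p$ is described by its *odds* $p/(1-p)$. Independent flips combine as $\epsilon\oplus\epsilon'=(\epsilon+\epsilon')/(1+\epsilon\epsilon')$.

### B. The graph measurement

Put one mode on each edge of a connected graph $H$, and define

$$|H\rangle\propto\sum_\varphi|d\varphi\rangle .$$

Here $\varphi$ assigns a bit to each node, and $d\varphi$ labels each edge by the sum modulo 2 of the bits at its ends. The state is stabilized by the products of $Z$ around cycles and the products of $X$ at nodes.

Orient the edges. The *graph measurement* reads the circulation of $Q$ around every cycle and the divergence of $P$ at every node. The cycle space and the cut space are orthogonal complements, so this is an interferometer followed by homodyne detection. On ideal qubits the outcomes are integers, and their parities are the stabilizers of $|H\rangle$. We accept only if all outcomes lie within $v_{\rm up}$ of even integers. Without noise, this projects onto $|H\rangle$.

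With noise, in the limit $v_{\rm up}\to0$, the shifts add an integer vector to the outcomes. Its weight is the Gaussian density at that vector, and its odd entries flip the measured stabilizers. Two special cases will be used.

- For a single homodyne measurement, the integer $k$ has weight $t^{4k^2}$. The error odds are below $0.0008$.
- For two parallel edges we obtain the Bell measurement. Each outcome has weights $t^{2k^2}$, and the error odds are below $0.04$.

Every heralded circuit below is finite and has positive acceptance probability. Its output therefore depends continuously on its inputs and on $v_{\rm up}$. We calculate in the limit and choose a small positive $v_{\rm up}$ at the end.

### C. The tetrahedral measurement

The main tool is the graph measurement for the complete graph $K_4$, which acts on six modes.

**Lemma 1.** *With suitable random flips added, the $K_4$ measurement equals the ideal projection preceded by independent $X$ and $Z$ flips of odds $x=1/27$ on each mode.*

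*Proof.* The four divergences of the $P$ shifts sum to zero. On that subspace their covariance is $4\sigma^2/\pi$ times the identity. Hence an integer vector $m$ with $\sum m_i=0$ has weight $t^{|m|^2}$. The total weights for $m$ to be odd at no node, at a given pair of nodes, and at all four nodes are

$$w_0=1+12t^8+\dots=1.000002,$$
$$w_2=2t^2+4t^6+\dots=0.039436,$$
$$w_4=6t^4+\dots=0.002329 .$$

The law of $m \bmod 2$ is symmetric in the nodes, so it is determined by

$$b_1=\mathbb E(-1)^{m_1}=\frac{w_0-w_4}{w_0+6w_2+w_4}=0.8053,$$
$$b_2=\mathbb E(-1)^{m_1+m_2}=\frac{w_0-2w_2+w_4}{w_0+6w_2+w_4}=0.7454 .$$

Independent $Z$ flips of probability $p$ give $b_1=\beta^3$ and $b_2=\beta^4$, where $\beta=1-2p$. A random $Z$ flip on a perfect matching lowers $b_1$ without changing $b_2$. Since $b_1>b_2^{3/4}=0.8022$, we can use it to reach the independent law. Since $b_2>(13/14)^4=0.7435$, further independent flips bring us to $\beta=13/14$, that is, to odds $1/27$.

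The graph $K_4$ is self-dual. The same argument therefore applies to the four triangle circulations of the $Q$ shifts, which are independent of the $P$ shifts. ∎

A Bell pair joining two such measurements has flip odds $y=x\oplus x<0.074$.

## III. RESOURCE STATE CONSTRUCTION WITH THE POSTSELECTED MEASUREMENT

We call a multiqubit state *available with odds $\epsilon$* if, for every $\delta>0$, some finite heralded circuit prepares it in the following sense.

1. The qubit state is within trace distance $\delta$ of the target subjected to independent $X$ and $Z$ flips of odds $\epsilon$ on each qubit.
2. Each output mode also carries independent Gaussian shifts of variance $\sigma^2$.

Our output modes are always untouched halves of Bell pairs, so the second condition holds automatically. We call these modes *ports*.

### A. The 3D network

**Lemma 2.** *For every connected plane graph $\Gamma$ without loops or cut edges, $|\Gamma\rangle$ is available with odds $0.275$.*

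The proof occupies this subsection and the next.

**The network.** Take a cubic box of vertices in $\mathbb Z^3$. Put a Bell pair on every lattice edge with an end in the box, and color the unit cubes black and white alternately.

Each lattice edge touches two black cubes, and we regard it as an edge between them. The black cubes then form a face-centered cubic lattice of degree 12, in which the six edges at a vertex form a $K_4$. The white cubes give the dual $K_4$. We apply the measurement of Lemma 1 at every vertex.

The outer half of a dangling Bell pair is either kept as a port or *capped*. A 0-cap is a postselected measurement of even $Q$, and a $+$-cap is one of even $P$. A capped edge has flip odds at most $x\oplus0.0008<0.038$.

**The boundary.** Tile the bottom face with $L\times L$ squares of types $0$ and $+$, with $L$ even. We choose the tiling so that

- the connected regions of type $0$ represent the nodes of $\Gamma$, and the outermost region is one of them;
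- the connected regions of type $+$ represent the faces of $\Gamma$;
- the corners where the types alternate represent the edges of $\Gamma$, and the two black cubes at each such corner lie under squares of type $0$.

Such a tiling is obtained by drawing the medial graph of $\Gamma$ along grid lines. To meet the last condition, any crossing can be turned through a right angle by adding bends.

The dangling edges at the alternating corners are the ports. Every other dangling edge on the bottom face is capped with the majority type of the four unit squares around it. On a tie we use $0$ if the border is parallel to the first axis, and $+$ otherwise. The other five faces receive 0-caps.

**The ideal output.** A bit labeling of the edges survives the projections exactly when it has the form $d\varphi$ locally at every vertex. The local potentials of adjacent vertices differ by a constant on their common cubes. These constants sum to zero around each lattice square, because its four vertices share a black cube. The box is simply connected, so the labeling is $d\varphi$ for one global $\varphi$ on the black cubes.

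A 0-cap forces $\varphi$ to agree at its two ends, while a $+$-cap imposes nothing. Contracting the 0-caps merges black cubes into one *terminal* for each node of $\Gamma$. We call the remaining black cubes *free*. Summing over their potentials leaves $|\Gamma\rangle$ on the ports.

**Errors.** A set $F$ of $Z$ flips multiplies the term $\varphi$ by $(-1)^{F\cdot d\varphi}$. It is accepted exactly when every free node has even degree in $F$. It then flips the node stabilizers at the terminals of odd degree. For signs $s_k=\pm1$ on the terminals, the accepted errors therefore satisfy

$$\mathbb E\prod_{k\ \rm odd}s_k=\frac{\mathcal Z(s)}{\mathcal Z(+)},\qquad \mathcal Z(s)=\sum_{\rm free\ spins}\ \prod_{e=uv}e^{K_es_us_v},\tag{1}$$

where $\tanh K_e$ is the flip odds of edge $e$. This is an Ising model.

In the $X$ basis, the same description holds for the $X$ flips, with white cubes and the two cap types exchanged. The two acceptance conditions factorize. Near a port, the two models are related by a rotation through a right angle. It therefore suffices to treat Eq. (1).

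**Independence of the ports.** Every free spin satisfies $\sum_e\tanh K_e\le12\times0.074<1$, which is Dobrushin's condition [16]. It implies that, uniformly in the external fields, covariances decay exponentially with distance. It also implies that local expectations depend exponentially weakly on distant parts of the model.

Let the terminal spins vary in $[-1,1]$. Then $\partial^2\ln\mathcal Z/\partial s_k\partial s_l$ consists of the direct port couplings and a weighted sum of covariances between neighbors of $k$ and neighbors of $l$. Two such neighbors are either both near a port joining $k$ and $l$, or at a distance of order $L$. The box has $O(L^3)$ sites. As $L\to\infty$, the derivative thus converges uniformly to a sum over the ports joining $k$ and $l$. Each term is the same derivative for a single port on a half-space.

Integrating over $s_k$ and $s_l$ shows that the mixed second difference of $\ln \mathcal Z$ tends to a constant $4J$ per port, whatever the other spins are. Together with $\mathcal Z(-s)=\mathcal Z(s)$, this gives

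$$\ln\mathcal Z(s)={\rm const}+J\sum_{{\rm ports}\ kl}s_ks_l+o(1).$$

By Eq. (1), this is the law of independent port flips with odds $\tanh J$.

### B. The error on a port

In the half-space with two terminals $A$ and $B$, we have $\tanh J=\langle s_As_B\rangle$. Fisher's inequality [17] bounds this correlation by the sum, over self-avoiding paths from $A$ to $B$, of the product of $\tanh K_e$ along the path. The port edge contributes $x$. We now bound the sum $S$ over all other paths.

Place the port at the origin. Let $(i,j)$ be the horizontal coordinates of a cube center, and set $\ell=i+j$. Number the layers $z=0,1,\dots$, where layer 0 lies just below the box. The black cubes have odd $\ell$ in layer 0 and even $\ell$ in layer 1. The terminals lie in layer 0:

$$A=\{i\le-\tfrac12,\ j\le\tfrac12\},\qquad B=-A .$$

Give weight $y_e=0.038$ to edges inside layer 0 and $y_e=0.074$ to all others. For a free node $u$, let $h_A(u)$ be the total weight of its edges to $A$, and define $h_B$ likewise. Let $G(u,v)$ be the total weight of nonbacktracking walks from $u$ to $v$ in the uncontracted half-space. Then

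$$S\le\sum_{u,v}h_A(u)\,G(u,v)\,h_B(v).\tag{2}$$

**The walks.** Let $G_{uw}$ be the part of $G(u,v)$ whose first step is the edge $e=uw$. Then $G_{uw}=y_e[G(w,v)-G_{wu}]$ and $G_{wu}=y_e[G(u,v)-G_{uw}]$. Solving and summing over $w$ gives the weighted Ihara–Bass identity

$$G(u,v)=\delta_{uv}+\sum_{e=uw}\frac{y_e\,G(w,v)-y_e^2\,G(u,v)}{1-y_e^2}.\tag{3}$$

Take $\theta=3/2$. For $u$ in layer $z$, put

$$g_{zz'}=\sum_{v\in{\rm layer}\ z'}\theta^{\ell(v)-\ell(u)}G(u,v).$$

Steps within a layer change $\ell$ by $2,0,0,-2$, and steps to an adjacent layer change it by $1,1,-1,-1$. The corresponding sums of $\theta^{\Delta\ell}$ are $169/36$ and $13/3$.

By Eq. (3), $g$ is the inverse of a tridiagonal matrix. Write $\tilde a=a/(1-a^2)$, $a=0.074$ and $a_0=0.038$. The first diagonal entry $\alpha_0$, the other diagonal entries $\alpha$, and the off-diagonal entries $-\nu$ satisfy

$$\alpha_0=1+4a\tilde a+4a_0\tilde a_0-\tfrac{169}{36}\tilde a_0>0.849,$$
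$$\alpha=1+12a\tilde a-\tfrac{169}{36}\tilde a>0.716,\qquad \nu=\tfrac{13}{3}\tilde a<0.323 .$$

The Neumann series has nonnegative terms and converges, because $\alpha>2\nu$ and $\alpha_0>\nu$. It gives

$$g_{11}=\Big[\tfrac12\big(\alpha+\sqrt{\alpha^2-4\nu^2}\big)-\nu^2/\alpha_0\Big]^{-1}<2.57,$$
$$g_{01}=g_{10}=\nu g_{11}/\alpha_0<0.98,\qquad g_{00}=1/\alpha_0+(\nu/\alpha_0)^2g_{11}<1.55 .$$

**The endpoints.** The nonzero values of $h_A$ are as follows.

- In layer 1, $h_A/a$ equals $(1,2,1)$ along the row $\ell=0$. Along the row $\ell=-2k$, $k\ge1$, it equals $(1,3,4,\dots,4,3,1)$, with $2k-1$ fours.
- In layer 0, $h_A/a_0$ equals 1 at $(-\frac12,\frac32)$. It equals 2 at two nodes of each row $\ell=-1,-3,\dots$.

The squared norms $H_z^2=\sum_{u\in{\rm layer}\ z}\theta^{2\ell(u)}h_A(u)^2$ are therefore

$$H_1^2=a^2\Big[6+\sum_{k\ge1}(4+32k)\theta^{-4k}\Big]<0.0921,$$
$$H_0^2=a_0^2\Big[\theta^2+8\sum_{k\ge0}\theta^{-2-4k}\Big]<0.0097 .$$

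By symmetry, $\theta^{-\ell}h_B$ has the same norms. The supports of $h_A$ and $h_B$ meet at two nodes in each layer, and $\sum_uh_A(u)h_B(u)=4(a^2+a_0^2)<0.0277$.

Split $G=I+(G-I)$ in Eq. (2). The kernel $\theta^{\ell(v)-\ell(u)}(G-I)(u,v)$ is nonnegative and horizontally translation invariant. Young's convolution inequality then yields

$$S\le0.0277+(g_{11}-1)H_1^2+2g_{01}H_0H_1+(g_{00}-1)H_0^2<0.237 .$$

Thus $\tanh J\le x+S<0.275$, which proves Lemma 2. ∎

### C. Purification of the ports

**Lemma 3.** *The states of Lemma 2 are available with odds $1/16$.*

*Proof.* A *bridge* is $K_4$ with one edge removed, and its two ends are the ends of the removed edge. Replacing an edge of $\Gamma$ by a bridge gives another admissible plane graph.

To undo the replacement, apply the $K_4$ measurement to the five ports of the bridge and to one half of a new Bell pair. This sums over the two inner potentials. It leaves the potential difference of the ends on the other half of the pair, which becomes the new port.

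If the five ports have odds $\epsilon$, the measurement sees odds $r=\epsilon\oplus x$. A set of $Z$ flips is accepted when both inner nodes have even degree. The harmless accepted sets are the empty set, two triangles and one quadrilateral. The harmful ones are the paths between the ends, two of length 2 and two of length 3. The resulting odds are

$$R(r)=\frac{2r^2+2r^3}{1+2r^3+r^4}.\tag{4}$$

The bridge is self-dual, so the same formula holds for $X$ flips. Distinct bridges remain independent. The new port has odds $R(r)\oplus x$, and the next round sees the increasing function $R(r)\oplus y$.

Start from $\Gamma$ with every edge replaced by twelve nested levels of bridges. Initially $r\le0.275\oplus x<0.31$. Iterating with $y=0.074$ and rounding upward gives

$$0.305,\ 0.297,\ 0.286,\ 0.270,\ 0.248,\ 0.221,\ 0.189,\ 0.157,\ 0.131,\ 0.113,\ 0.103 .$$

The twelfth round outputs odds at most $R(0.103)\oplus x<0.061<1/16$. ∎

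### D. Arbitrary finite states

**Lemma 4.** *Every state of finitely many qubits is available with odds $1/16$.*

*Proof.* There are three steps.

*Step 1: real Clifford circuits.* Three parallel edges give the GHZ state, and a triangle gives the even-parity state. Every postselected circuit of CNOT, Hadamard and Pauli gates is a contraction of these two tensors, with Hadamard and Pauli gates on the links. Prepare each tensor by Lemma 3, with every edge that is to be contracted replaced by $k$ nested levels of bridges.

Join corresponding ports of two such encoded edges by postselected Bell measurements. This forces their potentials to agree up to a constant, and so contracts the logical edges. Each pair of ports has flip odds below

$$\tfrac1{16}\oplus\tfrac1{16}\oplus0.04<0.17 .$$

The logical error odds are at most the $k$th iterate of $R$ at $0.17$. They tend to zero, because $R(r)\le2.4r^2$ for $r\le0.2$.

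By self-duality, a Fourier transform of all ports of an encoded edge, followed by a relabeling, is a logical Hadamard gate. Logical Pauli gates are displacements. The uncontracted ports keep their independent flips of odds $1/16$.

*Step 2: the phase gate.* Measuring a port feeds a state into the corresponding input of the circuit. A postselected homodyne measurement of $Q+P$ feeds in a $Y$ eigenstate with error odds below $0.17$. The operator $Y\otimes Y$ is real, and projecting two copies onto its $+1$ eigenspace squares these odds. Iteration gives arbitrarily good $Y$ eigenstates. Gate teleportation then gives the phase gate, and hence all Clifford circuits.

*Step 3: magic states.* Following Ref. [18], we measure a port by heterodyne detection and accept outcomes near the origin. Including the shifts, this overlaps the port with an isotropic Gaussian of variance $\frac12+\sigma^2=0.7$. Its expectation of $e^{i\pi(mQ+m'P)}$ is $\gamma^{m^2+m'^2}$, where $\gamma=e^{-0.35\pi}=0.3330$.

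The code projector is the sum of these operators over even $m$ and $m'$. The state fed in therefore has $\langle Y\rangle=0$ and

$$\langle X\rangle=\langle Z\rangle=\frac{15}{17}\cdot\frac{\big(\sum_{m\ \rm odd}\gamma^{m^2}\big)\big(\sum_{m\ \rm even}(-1)^{m/2}\gamma^{m^2}\big)}{\big(\sum_{m\ \rm even}\gamma^{m^2}\big)^2}=0.546 .$$

The factor $15/17$ accounts for the port flips. Reichardt showed that any state with $\langle X\rangle=\langle Z\rangle>1/2$ can be distilled to the Hadamard eigenstate by postselected Clifford circuits [19]. Clifford circuits with this magic state approximate every state. ∎

## IV. THRESHOLD CALCULATION

### A. Scalable computation from heralded fusions

Heralded preparation is affordable only for states of fixed size, so these states must be joined almost deterministically. A *block* is one logical qubit, or one logical qudit of large prime dimension, encoded in a CSS code. We need three properties.

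- **(P)** Any fixed state of finitely many blocks can be prepared, with heralding, to arbitrary accuracy apart from the independent noise on its modes.
- **(F)** For some code, a heralded logical Bell measurement has arbitrarily small error given acceptance. Its acceptance probability is positive and independent of the logical state.
- **(M)** For some code, logical $X$ and $Z$ can each be measured without postselection and with arbitrarily small error.

**Lemma 5.** *Properties (P), (F) and (M) imply FTQC.*

*Proof.* Give a logical qubit $c$ a *connector*. It consists of $K$ Bell pairs $(a_j,b_j)$, with a CNOT applied from $c$ to every $b_j$. The $a_j$ are encoded in the code of (F), and $c$ and the $b_j$ in the code of (M). All of this is part of the state prepared by (P).

To perform a Bell measurement on $c$ and $c'$, attempt the fusions of $a_j$ with $a_j'$ until one is accepted, say $j=k$. Then read out the remaining blocks as follows.

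1. Measure $b_j$ and $b_j'$ in the $X$ basis for every $j\ne k$. This measurement commutes with the CNOT, which then only applies a known power of $Z$ to the control. Whatever happened to $a_j$ and $a_j'$ has no effect on the data.
2. Measure $b_k$ and $b_k'$ in the $Z$ basis. The accepted fusion commutes with the CNOT gates and supplies a known Bell state on these two blocks. The outcomes therefore reveal $Z_cZ_{c'}^{-1}$ and nothing else about the data.
3. Measure $c$ and $c'$ in the $X$ basis, which gives $X_cX_{c'}$.

For qudits, CNOT is replaced by SUM. If $p_F$ is the acceptance probability, the total error is at most

$$(1-p_F)^K+\delta_F+(2K+2)\delta_M+2\delta_P,$$

where the $\delta$'s are the errors in (F), (M) and (P). Choose first the fusion code, then $K$, then the readout code, and finally the preparation accuracy. The total is then as small as desired.

Now prepare the Choi states of the Clifford gates, together with $|0\rangle$ and a Toffoli magic state, with a connector on every leg. The Bell measurement teleports the data through the chosen gate with a known Pauli byproduct. The Toffoli gate follows from its magic state and adaptively chosen Clifford gates [20]. Every operation thus has an independent, arbitrarily small error and a constant expected cost.

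The threshold theorem of Aharonov and Ben-Or [21] states that, below a constant error strength, these operations simulate any circuit with polylogarithmic overhead. It holds for qubits and for qudits of large prime dimension. ∎

### B. Single-mode sources

Property (P) is Lemma 4. For (F) and (M), choose uniformly random binary codes $C_2\subset C_1$ of odd length $n$ and dimensions $(n\mp1)/2$. A given nonzero word lies in $C_1$, or in $C_2^\perp$, with probability at most $2^{-(n-1)/2}$.

For (M), we measure $Q$ or $P$ on every mode and round to the nearest integer. Rounding fails with probability at most $\mathrm{erfc}\sqrt{\pi/8\sigma^2}<0.048$. Combined with port flips of probability $1/17$, each bit is wrong with probability below $0.102$.

We decode to a codeword within distance $0.105n$. The error exceeds this weight with vanishing probability. The mean number of competing codewords is at most

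$$2^{\,n\,h(0.105)-(n-1)/2}\to0,$$

because the binary entropy $h(0.105)=0.485$ is less than $1/2$.

For (F), we perform Bell measurements on corresponding modes. We accept if all outcomes are near integers and the two parity words lie in $C_1$ and $C_2^\perp$. Acceptance depends only on the noise. Each position has flip odds below $0.17$, so in each quadrature the mean logical error odds are at most

$$2^{-(n-1)/2}(1+0.17)^n\to0 .$$

Suitable codes therefore exist, and Lemma 5 proves Theorem 1. ∎

Theorem 1 concerns the qunaught source of Refs. [6,7,11]. References [3–5] instead start from a GKP qubit state $|0\rangle$ with variance $\sigma^2$ in both quadratures. Squeezing that state by $\sqrt2$ gives a qunaught state with variances $\sigma^2/2$ and $2\sigma^2$. Adding noise to equalize them shows that $\sigma^2\le1/10$, or 7.0 dB, suffices for that source as well.

### C. Multimode sources

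Under the hypothesis of Theorem 2, property (P) is given. Take GKP qudits of prime dimension $d$, with spacing $\lambda=\sqrt{2\pi/d}$, and choose $C_2\subset C_1$ as above over $\mathbb F_d$. The ideal $q$ outcomes lie in the lattice $\Lambda=\lambda(C_1+d\,\mathbb Z^n)$. A vector of $\lambda\mathbb Z^n$ that is nonzero modulo $d\lambda$ belongs to $\Lambda$ with probability at most $d^{-(n-1)/2}$. Vectors that vanish modulo $d\lambda$ are harmless. The $p$ quadrature is treated in the same way with $C_2^\perp$.

For (M) we use the argument of Refs. [1,22]. Fix $\sigma'>\sigma$ and decode to a lattice point within distance $\sigma'\sqrt n$. The true point is within this distance with probability tending to one. By comparing volumes, the ball contains at most $[2\pi e(\sigma'+\lambda/2)^2/\lambda^2]^{n/2}$ points of $\lambda\mathbb Z^n$. The mean number of harmful competitors is thus at most

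$$\sqrt d\,\big[e(\sigma'+\lambda/2)^2\big]^{n/2}.$$

If $\sigma^2<1/e$, this tends to zero for suitable $\sigma'$ and large fixed $d$.

For (F), the outcomes have variance $2\sigma^2$, and we accept only outcomes very close to the lattice. The mean logical error odds are at most

$$d^{-(n-1)/2}\Big(\sum_{k\in\mathbb Z}e^{-\lambda^2k^2/4\sigma^2}\Big)^n\le\sqrt d\,\big(d^{-1/2}+\sqrt2\,\sigma\big)^n .$$

For large fixed $d$, this tends to zero whenever $\sigma^2<1/2$. Lemma 5 now proves Theorem 2. ∎

## V. DISCUSSION AND CONCLUSION

We have proved that qunaught states of 3.98 dB suffice for FTQC with passive optics. The tolerable variance, $0.2$, is 3.8 times that of Ref. [3] and 2.4 times that of Ref. [5]. No simulation enters the argument.

An unconditional Bell measurement sees variance $2\sigma^2$, and its hashing bound vanishes at 4.34 dB. Both theorems go below this level, because every joint measurement is heralded and only single blocks are read unconditionally.

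Theorem 2 assumes a stronger source than Theorem 1. It shows that the value $\sigma=0.607$, found in Ref. [3] for ideal syndrome measurements, can be approached by a full computation built from noisy states of fixed size. It also passes the 3.5 dB threshold found there for a cluster state with independent noise on each mode.

Little room remains below these values. For $\sigma^2\ge1/2$, that is, at 0 dB, the noisy states have nonnegative Wigner functions, and Gaussian processing of such states admits classical simulation [23]. We have not determined the exact thresholds. The single-mode threshold lies between 0 and 3.98 dB. The value 1.33 dB need not be optimal either, since the quantum capacity of the channel remains positive somewhat beyond $\sigma^2=1/e$ [24].

The construction is not practical as it stands. Its overhead is polylogarithmic in the size of the computation, but the constant factor from postselection is enormous, and we have assumed lossless switching and storage. Partial postselection, as developed for fusion networks in Ref. [25], may retain part of the gain at a moderate cost.
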